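\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, bbm, mathrsfs}
\usepackage[letterpaper,margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\KR}{\mathsf{KR}}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\one}{\mathbbm{1}}

\title[A short proof of the Rhodes--Schilling theorem]{A short proof of the Rhodes--Schilling theorem\\ on finite Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rhodes and Schilling expressed the stationary distribution of any finite irreducible Markov chain through Kleene expressions attached to the normal forms of a finite semigroup. Their formula is a finite sum when the minimal ideal is left zero, and a limit of such sums otherwise. We give a short, self-contained proof without linear algebra. The Kleene expressions come from repeating one substitution, which introduces no unions and counts every word once. A single coupling argument applies to all minimal ideals, and shows that the limit can be avoided altogether.
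\end{abstract}

\maketitle

\section{Introduction}

In the Tsetlin library~\cite{Tse63}, a reader asks for book $a$ with probability $x_a$, and the book is returned to the front of the shelf. To see the current order of the shelf, read the list of past requests from the most recent one, cross out repetitions, and stop once every book has appeared. The lists that produce a given order are counted by a product of geometric series. This is Hendricks' formula for the stationary distribution~\cite{Hen72}.

Formulas of the same kind hold for walks on hyperplane arrangements~\cite{BHR99,BD98}, left regular bands~\cite{Bro00} and $\mathscr{R}$-trivial monoids~\cite{ASST15}. Rhodes and Schilling~\cite{RS19a} extended them to an arbitrary finite semigroup $S$, and so to all finite irreducible Markov chains. The lists of requests become the words of a semaphore code. Crossing out repetitions becomes erasing loops in the Karnofsky--Rhodes expansion of $S$. The words with a given loop erasure have a Kleene expression without unions, from which one reads off a rational function.

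The existing proofs have three parts. First, for a left zero minimal ideal, \cite{RS19a} lumps a chain on the semaphore code, whose stationary distribution is obtained in~\cite{RSS16} from the theory of maximal codes~\cite{BPR10}. One can instead use coupling from the past~\cite{PW96}, as in~\cite{BD98} and~\cite[Section~3]{ASST15}. Second, the Kleene expressions are taken from the structure theory of automata with the unique simple path property~\cite[Section~3.2]{MRS11}. The simplest treatment known to us is~\cite{RS19b}. It unfolds the automaton into loop graphs by McCammond's map $\mathsf{Pict}$, converts these into expressions by a double recursion, and removes the unions with Zimin words. Third, all other minimal ideals are treated by adjoining a zero, working in the larger semigroup, and letting the probability of the zero tend to $0$.

We simplify this in three ways.
\begin{itemize}
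\item We run coupling from the past until the product of the letters enters the minimal ideal, and then pick a uniform point of its image (Proposition~\ref{proposition.coupling}). This works for every chain, periodic or not. It gives a formula with no case distinction, no added zero and no limit (Theorem~\ref{theorem.direct}).
\item We delete the back edges of the automaton one at a time, deepest target first (Lemma~\ref{lemma.elimination}). Each deletion is a substitution $f\mapsto fc^\star$. This one-paragraph induction replaces the loop graphs, the double recursion and the Zimin words.
\item We recover the original limit formula by noting that every limit point is stationary under both left and right multiplication. Only one distribution has this property.
\end{itemize}
No outside result on semigroups, codes or automata is assumed.

Several ingredients have a history. Images of minimal size are central to work on road coloring~\cite{Fri90,Yan13}. The uniform distribution on them reflects the classical appearance of Haar measure in limit laws on a minimal ideal~\cite{HM11,BF11}, and it is used in~\cite{Coal26}, following~\cite{Ste10}, to find the stationary mass of coalescence classes. So we do not claim this phenomenon as new, nor the existence of a unique two-sided stationary law. Our substitution is a form of Lazard elimination and is related to state elimination for automata~\cite{BM63}. An ordering of the back edges already appears in~\cite{MRS11}, and a different factorization of walks into nested cycles is given in~\cite{GTJ12}. The contribution of this note is the short proof obtained by combining these ideas.

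\medskip

Section~\ref{section.walks} contains the proof. After fixing notation (Section~\ref{section.markov}) and stating the results (Section~\ref{section.statement}), we treat semaphore codes (Section~\ref{section.semaphore}), the Karnofsky--Rhodes expansion (Section~\ref{section.KR}), Kleene expressions (Section~\ref{section.kleene}), the left zero case (Section~\ref{section.lumping}) and the limit (Section~\ref{section.zero}). Section~\ref{section.examples} gives three examples. The mixing time estimate of~\cite[Section~2.10]{RS19a} is a separate result and is not considered here.

\section{Stationary distributions of walks on semigroups}
\label{section.walks}

Let $S$ be a finite semigroup generated by a finite alphabet $A$, and let $S^\one$ be $S$ with a new identity $\one$ adjoined. A word $u\in A^\star$ has a \defn{value} $[u]_S\in S^\one$, which is $\one$ only for the empty word. The \defn{minimal ideal} $K(S)$ is the intersection of all nonempty two-sided ideals of $S$. It is nonempty because it contains their product. Fix probabilities $x_a>0$ with $\sum_{a\in A}x_a=1$, and put $x^u=x_{a_1}\cdots x_{a_\ell}$ for $u=a_1\cdots a_\ell$.

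\subsection{Markov chains}
\label{section.markov}

A left action of the letters on a set $\Omega$ defines a Markov chain, which moves from $\omega$ to $a\omega$ with probability $x_a$. For $\Omega=S$ we call this chain $\mathcal{M}(S,A)$. Every finite chain comes from an action. Indeed, if $\mathcal{T}$ is its column-stochastic transition matrix, take as letters the maps $f\colon\Omega\to\Omega$ for which $x_f=\prod_\omega\mathcal{T}_{f(\omega),\omega}$ is positive, and let $S$ be the semigroup they generate.

If a surjection $\phi\colon\Omega\to\Omega'$ commutes with the letters, the probability of moving from $\omega$ into a given fiber depends only on $\phi(\omega)$. The chain on $\Omega'$ is thus a \defn{lumping} of the chain on $\Omega$, and summing a stationary distribution over the fibers gives a stationary distribution.

The following fact is standard~\cite[Section~1.7]{LPW09}.

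\begin{lemma}
\label{lemma.unique}
A finite Markov chain in which some state $z$ is accessible from every state has at most one stationary distribution.
\end{lemma}

\begin{proof}
Suppose that $\mu\neq\nu$ are stationary, and let $\delta=\max(\mu-\nu,0)\neq0$. Since $\mathcal{T}$ is nonnegative, $\mathcal{T}\delta\geqslant\delta$. Both sides have the same total mass, so they are equal. Hence the support of $\delta$ is closed under transitions and contains $z$. This gives $\mu_z>\nu_z$, and by symmetry $\nu_z>\mu_z$, a contradiction.
\end{proof}

\subsection{The main theorem}
\label{section.statement}

The statement uses four notions from~\cite{RS19a}.

The \defn{semaphore code} $\mathcal{S}$ is the set of words that have value in $K(S)$ while none of their proper prefixes do. For $s\in\mathcal{S}$ and $a\in A$, let $a.s$ be the unique prefix of $as$ in $\mathcal{S}$. This action defines a Markov chain on $\mathcal{S}$.

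The \defn{right Cayley graph} has vertex set $S^\one$ and an edge $(t,a)$ from $t$ to $ta$ for each $a\in A$. It is a \defn{transition edge} if no path leads back from $ta$ to $t$. Let $\Tr(u)$ be the set of transition edges on the path from $\one$ labeled $u$, and write
\[
	u\equiv u' \quad\text{if}\quad [u]_S=[u']_S \text{ and } \Tr(u)=\Tr(u').
\]
The \defn{Karnofsky--Rhodes expansion} is $\KR(S,A)=A^+/{\equiv}$.

The \defn{normal form} $\NF(u)$ is obtained by erasing loops as they occur. The empty word is its own normal form, and $\NF(ua)$ is the shortest prefix of $\NF(u)a$ that is equivalent to $\NF(u)a$. In the language of~\cite{RS19a}, this is the endpoint of the path labeled $u$ in the McCammond expansion of $\KR(S,A)$. Put
\[
	\mathcal{N}=\NF(\mathcal{S}) \qquad\text{and}\qquad \NF^{-1}(v)=\{s\in\mathcal{S}\mid\NF(s)=v\}.
\]

Our \defn{Kleene expressions} are built from letters by products and stars, \emph{without unions}. The rule $F^\star=1+F+F^2+\cdots$ expands an expression into a formal sum of words; we only take stars of expressions without constant term. An expression $E$ is \defn{unambiguous} for a language $L$ if its expansion is $\sum_{u\in L}u$. We write $E(x)$ for the rational function obtained by replacing $a$ by $x_a$ and $F^\star$ by $1/(1-F)$.

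\begin{theorem}[Rhodes--Schilling]
\label{theorem.main}
\mbox{}
\begin{enumerate}
\item $\KR(S,A)$ is a finite semigroup, and $\mathcal{M}(S,A)$ is a lumping of $\mathcal{M}(\KR(S,A),A)$ under the natural projection.
\item The set $\mathcal{N}$ is finite. For each $v\in\mathcal{N}$ one can construct an unambiguous Kleene expression $E_v$ for $\NF^{-1}(v)$, and $\sum_{s\in\NF^{-1}(v)}x^s=E_v(x)$.
\item Suppose that $K(S)$ is left zero, that is, $kk'=k$ for all $k,k'\in K(S)$. Let $U$ be $S$ or $\KR(S,A)$. Then the restriction of $\mathcal{M}(U,A)$ to $K(U)$ is a lumping of the chain on $\mathcal{S}$, and $\mathcal{M}(U,A)$ has the unique stationary distribution
\begin{equation}
\label{equation.left zero}
	\Psi_w=\sum_{\substack{s\in\mathcal{S}\\ [s]_U=w}}x^s=\sum_{\substack{v\in\mathcal{N}\\ [v]_U=w}}E_v(x).
\end{equation}
\item Let $S$ be arbitrary, and adjoin a new zero $\square$ to form $S'=S\cup\{\square\}$ and $A'=A\cup\{\square\}$. For a positive probability vector $y$ on $A'$, let $\Psi'(y)$ be the distribution~\eqref{equation.left zero} on $\KR(S',A')$. Then, as $y_\square\to0$ and $y_a\to x_a$ for $a\in A$, the limit
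\[
	\Psi_w=\lim\Psi'_{w\square}(y) \qquad (w\in\KR(S,A))
\]
exists. It is a stationary distribution of $\mathcal{M}(\KR(S,A),A)$ supported on $K(\KR(S,A))$.
\end{enumerate}
\end{theorem}

In~\cite{RS19a}, part~(1) is Proposition~2.15 and Corollary~2.28, part~(3) is Theorem~2.12 and Corollary~2.23, and part~(4) is Corollary~2.33. Part~(2) is Theorem~2.29, quoted there from~\cite{MRS11}, together with the unambiguity needed to evaluate the expressions. The latter is the subject of Conjecture~2.30 there; see also~\cite{RS19b}. We prove it for the expressions constructed below.

Along the way we obtain one formula that covers all irreducible chains.

\begin{theorem}
\label{theorem.direct}
Let $S$ act on a finite set $\Omega$ so that the resulting Markov chain is irreducible. Whatever the structure of $K(S)$, the stationary distribution is
\[
	\Psi_\omega=\sum_{\substack{v\in\mathcal{N}\\ \omega\in v\Omega}}\frac{E_v(x)}{|v\Omega|}.
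\]
\end{theorem}

\subsection{Semaphore codes}
\label{section.semaphore}

\begin{proposition}
\label{proposition.coupling}
The numbers $x^s$ form a stationary distribution of the chain on $\mathcal{S}$. If $S$ acts on a finite nonempty set $\Omega$, then
\[
	\Psi_\omega=\sum_{\substack{s\in\mathcal{S}\\ \omega\in s\Omega}}\frac{x^s}{|s\Omega|}
\]
is a stationary distribution of the chain on $\Omega$.
\end{proposition}

\begin{proof}
Let $a_1,a_2,\ldots$ be independent letters with law $x$. Almost surely a fixed word with value in $K(S)$ occurs as a factor of $a_1a_2\cdots$. So this sequence has a unique prefix $\sigma$ in $\mathcal{S}$, and $\Pr(\sigma=s)=x^s$. Define $\sigma'$ in the same way from $a_2a_3\cdots$. Then $\sigma'$ has the same law as $\sigma$, it is independent of $a_1$, and $\sigma=a_1.\sigma'$. This proves the first claim.

The elements $t\in S$ that minimize $|t\Omega|$ form an ideal, which must contain $K(S)$. Hence $\sigma\Omega$, $\sigma'\Omega$ and $a_1\sigma'\Omega$ have the same size. Also $a_1\sigma'\Omega\subseteq\sigma\Omega$, because $\sigma$ is a prefix of $a_1\sigma'$. Therefore $a_1$ maps $\sigma'\Omega$ bijectively onto $\sigma\Omega$. Given the letters, choose $\omega'$ uniformly in $\sigma'\Omega$; then $a_1\omega'$ is uniform in $\sigma\Omega$. Thus $\omega'$ and $a_1\omega'$ both have law $\Psi$. Since $\omega'$ is independent of $a_1$, this says that $\Psi$ is stationary.
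\end{proof}

\subsection{The Karnofsky--Rhodes expansion}
\label{section.KR}

This step is the usual argument, written as a product rule.

\begin{proof}[Proof of Theorem~\ref{theorem.main}(1)]
If $(t,a)$ is not a transition edge, then $taz=t$ for some $z\in S^\one$, so $(gt,a)$ is not a transition edge for any $g\in S^\one$. Hence
\[
	\Tr(uv)=\Tr(u)\cup\{\text{transition edges of the form }([u]_S\,t,a)\text{ with }(t,a)\in\Tr(v)\}.
\]
The class of $uv$ therefore depends only on the classes of $u$ and $v$, so $\equiv$ is a congruence. It has finitely many classes because the Cayley graph is finite. The projection onto $S$ is a morphism, so it commutes with the letters.
\end{proof}

In particular, induction on the length of $u$ gives $\NF(u)\equiv u$.

\subsection{Normal forms and Kleene expressions}
\label{section.kleene}

Consider a finite rooted tree directed away from its root. A \defn{back edge} is an additional edge $q\to p$, where $p$ lies on the tree path from the root to $q$ and is not the root. Loops and parallel back edges are allowed. Paths may repeat vertices and edges.

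\begin{lemma}
\label{lemma.elimination}
Let $G$ be a finite tree with finitely many back edges, and let $v$ be a vertex other than the root. The set of paths from the root to $v$, viewed as words in the edges, has an unambiguous Kleene expression.
\end{lemma}

\begin{proof}
We use induction on the number of back edges. If there are none, there is only one path. Otherwise choose a back edge $e\colon q\to p$ with $p$ as deep in the tree as possible. Let $c$ be the cycle formed by the tree path from $p$ to $q$ followed by $e$. Vertices deeper than $p$ are entered only by tree edges. So, reading a path from the root backwards, we see that every occurrence of $e$ is the end of a copy of $c$. These copies do not overlap, as $e$ occurs in $c$ only at the end. Deleting them leaves a path in $G-e$. Since $p$ is not the root, each maximal run of copies follows an edge $f\neq e$ that enters $p$. Hence the paths from the root to $v$ in $G$ are obtained, each exactly once, from those in $G-e$ by inserting an arbitrary power $c^n$, $n\geqslant0$, after each edge entering $p$. It therefore suffices to take the expression for $G-e$ and substitute
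\begin{equation}
\label{equation.substitution}
	f\longmapsto fc^\star \qquad\text{for every edge $f\neq e$ entering $p$.}
\end{equation}
The result is again a Kleene expression.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.main}(2)]
Call a word \defn{simple} if its prefixes are pairwise inequivalent. By part~(1) there are finitely many simple words. Let the vertices of $G$ be the simple words none of whose proper prefixes has value in $K(S)$. For each vertex $p$ with $[p]_S\notin K(S)$ and each $a\in A$, draw an edge labeled $a$ from $p$ to $\NF(pa)$. This target is $pa$ if $pa$ is simple, and a nonempty prefix of $p$ otherwise. So $G$ is a tree with back edges, rooted at the empty word.

By induction on length, a word $u$ labels a path from the root if and only if no proper prefix of $u$ has value in $K(S)$. This path is unique and ends at $\NF(u)$. Thus every $v\in\mathcal{N}$ is a vertex, and taking labels is a bijection from the paths from the root to $v$ onto $\NF^{-1}(v)$. We obtain $E_v$ from Lemma~\ref{lemma.elimination} by replacing each edge by its label.

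Define the weight of an expression to be the sum of $x^u$ over its expansion. Weights are positive and multiplicative. If $F$ has weight $\lambda$, then $F^\star$ has weight $1/(1-\lambda)$ for $\lambda<1$, and infinite weight otherwise. The second case cannot occur inside $E_v$, whose weight is at most $1$ by Proposition~\ref{proposition.coupling}. So the weight of $E_v$ is $E_v(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.direct}]
Group the terms in Proposition~\ref{proposition.coupling} by normal form, using $s\Omega=\NF(s)\Omega$ and part~(2). Uniqueness follows from Lemma~\ref{lemma.unique}.
\end{proof}

\begin{remark}
A closed path contains no transition edge, so a word is equivalent to one of its prefixes exactly when the two have the same value in $S^\one$. The normal forms, the graph $G$ and the expressions $E_v$ can therefore be computed without constructing $\KR(S,A)$.
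\end{remark}

\subsection{Lumping}
\label{section.lumping}

\begin{proof}[Proof of Theorem~\ref{theorem.main}(3)]
For $k\in K(S)$ and $a\in A$ we have $ka=(kk)a=k(ka)=k$. So every edge starting in $K(S)$ is a loop, and for both choices of $U$
\begin{equation}
\label{equation.absorb}
	[uu']_U=[u]_U \qquad\text{whenever $[u]_S\in K(S)$ and $u'\in A^\star$.}
\end{equation}
The ideal $I=\{[u]_U\mid[u]_S\in K(S)\}$ thus satisfies $I=I\,K(U)\subseteq K(U)$, so $I=K(U)$. By~\eqref{equation.absorb}, the map $s\mapsto[s]_U$ sends $\mathcal{S}$ onto $I$ and commutes with the letters. This gives the lumping, and by Proposition~\ref{proposition.coupling} the first sum in~\eqref{equation.left zero} is stationary. Grouping by normal form gives the second sum. Any $k\in K(U)$ is accessible from every $w\in U$, since $kw=k$. Uniqueness now follows from Lemma~\ref{lemma.unique}.
\end{proof}

\subsection{Adjoining a zero}
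\label{section.zero}

\begin{proof}[Proof of Theorem~\ref{theorem.main}(4)]
Put $U=\KR(S,A)$. We write measures on $U^\one$ as formal sums of elements and multiply them bilinearly. Let $X=\sum_{a\in A}x_a[a]_U$ and $Y=\sum_{a\in A}y_a[a]_U$.

The minimal ideal of $S'$ is $\{\square\}$, which is left zero, and its semaphore code is $A^\star\square$. For $u\in A^\star$, the transition edges of $u\square$ are those in $\Tr(u)$ together with $([u]_S,\square)$. So $u\square$ and $u'\square$ are equivalent if and only if $u\equiv u'$. Hence $w\square$ is well defined, and $\Psi'_{w\square}(y)$ is the coefficient of $w$ in the probability distribution
\[
	R=y_\square\sum_{n\geqslant0}Y^n.
\]
Since $YR=RY=R-y_\square\one$, every limit point $\Psi$ of $R$ is a probability distribution with
\begin{equation}
\label{equation.two sided}
	X\Psi=\Psi=\Psi X.
\end{equation}

Consider the chain on $U^\one$ that multiplies by a random letter on a side chosen by a fair coin. Any distribution satisfying~\eqref{equation.two sided} is stationary for it. An element of $K(U)$ is accessible in this chain from every $w$, because it lies in the ideal $UwU$. By Lemma~\ref{lemma.unique}, at most one distribution satisfies~\eqref{equation.two sided}. By compactness $R$ converges, and its limit $\Psi$ is stationary by~\eqref{equation.two sided}.

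Finally, apply Proposition~\ref{proposition.coupling} to $U$ and to its opposite semigroup, each acting on itself. This gives distributions $\mu$ and $\nu$ supported on $K(U)$ with $X\mu=\mu$ and $\nu X=\nu$. The product $\mu\nu$ satisfies~\eqref{equation.two sided}. So $\Psi=\mu\nu$, which is supported on $K(U)$.
\end{proof}

\begin{remark}
When $U$ has several minimal left ideals, $\mathcal{M}(U,A)$ has many stationary distributions. The proof shows that the limit selects the only one that is also stationary under right multiplication. The identity $\Psi=\mu\nu$ computes it without a limit.
\end{remark}

\section{Examples}
\label{section.examples}

\subsection{The Tsetlin library}

Let $S$ be the semigroup of nonempty subsets of $\{1,\ldots,n\}$ under union, generated by the singletons. The set $\mathcal{N}$ consists of the permutations $\pi=\pi_1\cdots\pi_n$. The back edges of $G$ are the loops labeled $\pi_1,\ldots,\pi_i$ at each vertex $\pi_1\cdots\pi_i$ with $i<n$. For $n=3$, the substitutions~\eqref{equation.substitution} give
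\[
	E_{123}=1\,1^\star\;2\,1^\star(2\,1^\star)^\star\;3,
\]
so the Zimin words appear automatically. In general the stars inserted after the $i$-th tree edge list every word in $\pi_1,\ldots,\pi_i$ once. Theorem~\ref{theorem.main}(3) with $U=\KR(S,A)$ yields Hendricks' formula
\[
	\Psi_\pi=\prod_{i=1}^n\frac{x_{\pi_i}}{1-x_{\pi_1}-\cdots-x_{\pi_{i-1}}}.
\]

\subsection{An action without constant maps}

Let $\Omega=\{1,2,3\}$. Let $a$ be the transposition of $1$ and $2$, and let $b$ send $1,2\mapsto3$ and $3\mapsto1$. From $a^2=\mathrm{id}$, $ba=b$ and $b^3=b$ we find $K(S)=\{b,b^2,ab,ab^2\}$, which is not left zero. Here $\mathcal{S}=a^\star b$ and $\mathcal{N}=\{b,ab,aab\}$. The only back edge goes from $aa$ to $a$, so
\[
	E_b=b,\qquad E_{ab}=a(aa)^\star b,\qquad E_{aab}=a(aa)^\star ab.
\]
The images are $b\Omega=aab\Omega=\{1,3\}$ and $ab\Omega=\{2,3\}$. Using $x_b=1-x_a$, Theorem~\ref{theorem.direct} gives
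\[
	\Psi_1=\frac{1}{2(1+x_a)},\qquad \Psi_2=\frac{x_a}{2(1+x_a)},\qquad \Psi_3=\frac12.
\]

\subsection{A Rees matrix semigroup}

Let $S=\{1,2\}\times\{\pm1\}\times\{1,2\}$ with product $(i,g,j)(k,h,l)=(i,gp_{jk}h,l)$, where $p_{22}=-1$ and $p_{jk}=1$ otherwise. Take the generators $a=(1,1,2)$ and $b=(2,1,1)$. Then $\KR(S,A)=S=K(S)$ and $\mathcal{S}=\{a,b\}$. In the notation of Section~\ref{section.zero}, $\mu$ spreads the masses $x_a$ and $x_b$ uniformly over $aS$ and $bS$, and $\nu$ spreads them over $Sa$ and $Sb$. So $\mu\nu$ gives mass $x_cx_d/2$ to each element whose words begin with $c$ and end with $d$. This agrees with the limits computed in~\cite[Example~3.5]{RS19a}.

\begin{thebibliography}{ASST15}

\bibitem[ASST15]{ASST15} A.~Ayyer, A.~Schilling, B.~Steinberg, and N.~M.~Thi\'ery, \emph{Markov chains, $\mathscr{R}$-trivial monoids and representation theory}, Internat. J. Algebra Comput. \textbf{25} (2015), 169--231.

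\bibitem[BD98]{BD98} K.~S.~Brown and P.~Diaconis, \emph{Random walks and hyperplane arrangements}, Ann. Probab. \textbf{26} (1998), 1813--1854.

\bibitem[BF11]{BF11} G.~Budzban and Ph.~Feinsilver, \emph{A hierarchical structure of transformation semigroups with applications to probability limit measures}, arXiv:1103.0235.

\bibitem[BHR99]{BHR99} P.~Bidigare, P.~Hanlon, and D.~Rockmore, \emph{A combinatorial description of the spectrum for the Tsetlin library and its generalization to hyperplane arrangements}, Duke Math. J. \textbf{99} (1999), 135--174.

\bibitem[BM63]{BM63} J.~A.~Brzozowski and E.~J.~McCluskey, \emph{Signal flow graph techniques for sequential circuit state diagrams}, IEEE Trans. Electronic Computers \textbf{12} (1963), 67--76.

\bibitem[BPR10]{BPR10} J.~Berstel, D.~Perrin, and C.~Reutenauer, \emph{Codes and automata}, Cambridge University Press, 2010.

\bibitem[Bro00]{Bro00} K.~S.~Brown, \emph{Semigroups, rings, and Markov chains}, J. Theoret. Probab. \textbf{13} (2000), 871--938.

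\bibitem[Coal26]{Coal26} \emph{On the number and sizes of coalescence classes in finite Markov chains}, preprint (2026), arXiv:2612.29619.

\bibitem[GTJ12]{GTJ12} P.-L.~Giscard, S.~J.~Thwaite, and D.~Jaksch, \emph{Walk-sums, continued fractions and unique factorisation on digraphs}, arXiv:1202.5523.

\bibitem[Hen72]{Hen72} W.~J.~Hendricks, \emph{The stationary distribution of an interesting Markov chain}, J. Appl. Probability \textbf{9} (1972), 231--233.

\bibitem[HM11]{HM11} G.~H\"ogn\"as and A.~Mukherjea, \emph{Probability measures on semigroups}, second edition, Springer, 2011.

\bibitem[LPW09]{LPW09} D.~A.~Levin, Y.~Peres, and E.~L.~Wilmer, \emph{Markov chains and mixing times}, American Mathematical Society, 2009.

\bibitem[MRS11]{MRS11} J.~McCammond, J.~Rhodes, and B.~Steinberg, \emph{Geometric semigroup theory}, arXiv:1104.2301.

\bibitem[PW96]{PW96} J.~G.~Propp and D.~B.~Wilson, \emph{Exact sampling with coupled Markov chains and applications to statistical mechanics}, Random Structures Algorithms \textbf{9} (1996), 223--252.

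\bibitem[RS19a]{RS19a} J.~Rhodes and A.~Schilling, \emph{Unified theory for finite Markov chains}, Adv. Math. \textbf{347} (2019), 739--779; arXiv:1711.10689.

\bibitem[RS19b]{RS19b} J.~Rhodes and A.~Schilling, \emph{Normal distributions of finite Markov chains}, Internat. J. Algebra Comput. \textbf{29} (2019), 1431--1449; arXiv:1902.01042.

\bibitem[RSS16]{RSS16} J.~Rhodes, A.~Schilling, and P.~V.~Silva, \emph{Random walks on semaphore codes and delay de Bruijn semigroups}, Internat. J. Algebra Comput. \textbf{26} (2016), 635--673.

\bibitem[Ste10]{Ste10} B.~Steinberg, \emph{A theory of transformation monoids: combinatorics and representation theory}, Electron. J. Combin. \textbf{17} (2010); arXiv:1004.2982.

\bibitem[Tse63]{Tse63} M.~L.~Tsetlin, \emph{Finite automata and models of simple forms of behaviour}, Russian Math. Surveys \textbf{18} (1963), no.~4, 1--27.

\bibitem[Yan13]{Yan13} K.~Yano, \emph{Random walk in a finite directed graph subject to a road coloring}, J. Theoret. Probab. \textbf{26} (2013); arXiv:1005.0079.

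\end{thebibliography}

\end{document}
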